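\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cp}{\operatorname{cap}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\op}{\mathrm{op}}

\title[Primary decomposition of algebraic division rings]{Kurosh's problem and the primary decomposition\\ of algebraic division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic division rings, Kurosh's problem, Tsen's theorem, primary decomposition, Brauer group, involutions}
\subjclass[2020]{16K40, 16K20, 16K50}

\begin{document}

\begin{abstract}
Let $D$ be a division ring that is algebraic over an uncountable center, and let $\ell$ be a prime. We prove that if the power of $\ell$ dividing the degree of an element of $D$ is bounded, then the $\ell$-primary part of $D$ is finite-dimensional and splits off as a tensor factor. This is a prime-by-prime form of Kaplansky's theorem on algebras of bounded degree. We then show that the bound is automatic over local fields and over function fields in any finite number of variables over $\mathbb C$ or $\mathbb R$. Over these fields every element of $D$ lies in a finite-dimensional central subalgebra, and $D$ is finite-dimensional over its center if it has an involution of the first kind. It also follows that every algebraic division algebra over $\mathbb C(t)$ is commutative, which extends Tsen's theorem, and that Kurosh's problem for division rings has a positive answer over $\mathbb R(t)$.
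\end{abstract}
\maketitle

\section{Introduction}

In 1941 Kurosh \cite{Ku} asked whether finitely generated algebraic algebras are finite-dimensional. Golod \cite{Go} showed that they need not be, but the case of division rings remained open until 2026, when a countable counterexample of characteristic zero was found \cite{OA}. Examples in every characteristic are given by Khanh \cite{Kh}. We know of no counterexample with uncountable center. This case is of particular interest, since by Amitsur \cite{Am} every division algebra of countable dimension over an uncountable field is algebraic. It therefore includes the endomorphism rings of all simple modules over finitely generated algebras over such a field. It is also an obstacle met by Bell and Rogalski \cite{BR} in their work on free subalgebras of division rings.

The classical positive results are of two kinds. Those of the first kind restrict the base field. An algebraic division algebra over a finite field is commutative \cite{Ja1}, and over an algebraically closed or a real closed field it has dimension at most four. Those of the second kind restrict the degrees. By a theorem of Kaplansky \cite{Ka}, a division ring that is algebraic of bounded degree over its center is finite-dimensional over it. Bell, Drensky and Sharifi \cite{BDS} obtained the same conclusion for division rings that are left algebraic of bounded degree over an arbitrary subfield, and they asked what happens when the bound is dropped.

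Here we show that the bound can be imposed one prime at a time, and that over many fields it then holds automatically. We write $v_\ell$ for the $\ell$-adic valuation of an integer.

\begin{defn}
An algebra has \emph{locally bounded degree} if on each finite-dimensional subspace its elements are algebraic of bounded degree. If $D$ is a division ring that is algebraic over its center $F$ and $\ell$ is a prime, we put
\[
e_\ell(D)=\sup_{x\in D}\ v_\ell\,[F(x):F]\ \in\ \{0,1,2,\ldots,\infty\}.
\]
\end{defn}

Every algebraic algebra over an uncountable field has locally bounded degree; see \cite{Am} or Lemma \ref{lem:lbd}.

\begin{thm}\label{thm:factor}
Let $D$ be a division ring of locally bounded degree over its center $F$, with $F$ infinite, and let $\ell$ be a prime. If $e=e_\ell(D)$ is finite, then
\[
D=\Delta\otimes_F C,
\]
where $\Delta$ is a central division $F$-algebra of dimension $\ell^{2e}$ and every element of $C$ has degree prime to $\ell$. The subalgebra $\Delta$ is unique up to conjugation.
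\end{thm}

No finiteness is assumed of $D$, and it is not clear beforehand that $D$ has any noncommutative finite-dimensional subalgebra. The theorem becomes effective over the following fields.

\begin{defn}
A field $k$ is \emph{bounded} if it has a finite extension $k'$ with the following property. For each prime $\ell$ there is a number $n$ such that no tensor product of $n$ cyclic algebras of degree $\ell$ over a finite extension of $k'$ is a division algebra.
\end{defn}

Local fields, global fields and $C_r$-fields are bounded (Lemma \ref{lem:bounded}). In particular, so is every field of finite transcendence degree over an algebraically closed or a real closed field.

\begin{thm}\label{thm:main}
Let $k$ be an uncountable bounded field and let $D$ be an algebraic division $k$-algebra with center $F$. Then $e_\ell(D)$ is finite for every prime $\ell$, and $D$ contains a tensor product
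\[
T=\bigotimes_{\ell}\Delta_\ell
\]
of central division $F$-algebras $\Delta_\ell$ of degree $\ell^{e_\ell(D)}$ such that:
\begin{enumerate}[\rm (1)]
\item the centralizer of $T$ in $D$ is $F$;
\item every finite-dimensional $F$-subalgebra of $D$, and hence every element of $D$, is conjugate into $T$.
\end{enumerate}
The same is true over any infinite bounded field $k$ if $D$ has locally bounded degree.
\end{thm}

Recall that a field has \emph{dimension at most one} if all its algebraic extensions have trivial Brauer group \cite[II.3]{Se}. Function fields of curves over algebraically closed fields are examples, by Tsen's theorem, and so is the maximal unramified extension of $\mathbb Q_p$.

\begin{cor}\label{cor:kurosh}
Let $k$ be an uncountable field and let $D$ be an algebraic division $k$-algebra with center $F$. If $k$ has dimension at most one, then $D$ is commutative. In each of the following cases $[D:F]$ is finite, so that every finitely generated $k$-subalgebra of $D$ is finite-dimensional:
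\begin{enumerate}[\rm (1)]
\item some finite extension of $k$ has dimension at most one;
\item $k$ is bounded and only finitely many primes divide the degrees $[F(x):F]$, $x\in D$;
\item $k$ is bounded and $D$ has an $F$-linear anti-automorphism, for instance an involution of the first kind.
\end{enumerate}
\end{cor}

For example, an algebraic division algebra over $\mathbb R(t)$ is a field or a quaternion algebra over its center. The results also apply when $D$ is left algebraic, in the sense of \cite{BDS}, over a subfield $K$ that is algebraic over $k$. Such a $D$ is algebraic, because every nonzero polynomial over $K$ divides a nonzero polynomial over $k$.

The hypotheses cannot simply be removed. Over $\mathbb C(s,t)$, the tensor product of the symbol algebras $(s,t)_\ell$ over all primes $\ell$ is an infinite-dimensional algebraic division algebra. Over $\mathbb C(t_1,t_2,\ldots)$, the tensor product of the quaternion algebras $(t_{2i-1},t_{2i})$ is another, with an involution of the first kind and with all degrees powers of $2$. Both are locally finite. We stress that we do not settle Kurosh's problem over all uncountable fields. Over a bounded one, what remains open is whether a finitely generated $D$ can involve infinitely many primes.

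For finite-dimensional algebras Theorem \ref{thm:factor} is Brauer's primary decomposition, and infinite tensor decompositions of locally finite algebras go back to K\"othe \cite{Ko}. These results start from finite-dimensional subalgebras and their Brauer classes, which in our setting have to be constructed. We first use the minimal polynomial of a generic element, as in Jacobson's theory of the generic norm \cite{Ja3}, to control idempotents after extension of scalars and to obtain a multiplicative norm. The norm shows that $D$ has at most one ``$\ell$-primary Brauer class''. This uniqueness lets us build $\Delta$ inductively over an extension of degree prime to $\ell$, and then bring it down to $F$ by corestriction. Finally, we show that if $e_\ell(D)$ is infinite, then arbitrarily long tensor products of cyclic algebras are division algebras over finite extensions of $F$.

\section{Generic elements}

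In this section and the next, $F$ is an infinite field. For an $F$-algebra $A$ and a field $\Omega\supseteq F$ we write $A_\Omega=A\otimes_F\Omega$. If $A\cong M_n(D)$ with $D$ a division ring, we call $D$ the \emph{division part} of $A$ and $\cp A=n$ its \emph{capacity}. We write $A\sim A'$ if the division parts are isomorphic over the center.

We use the following standard facts, which hold for a central division $F$-algebra $D$ of any dimension \cite[Chapters V and VI]{Ja2}. Let $B$ be a simple $F$-algebra of finite dimension $m$, with center $L$.
\begin{enumerate}
\item[(F1)] The algebra $D\otimes_FB^{\op}$ is simple artinian with center $L$. Its simple module has dimension $m/\cp(D\otimes_F B^{\op})$ over $D$. Thus the capacity divides $m$, and it equals $m$ if and only if $B$ embeds in $D$.
\item[(F2)] Any two embeddings of $B$ in $D$ are conjugate (Skolem--Noether).
\item[(F3)] If $B\subseteq D$, then the centralizer $C_D(B)$ has center $L$, and
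\[
D\otimes_FB^{\op}\cong M_m(C_D(B)),\qquad C_D(L)=B\otimes_LC_D(B).
\]
\end{enumerate}

If $V$ is a subspace of $A$ with basis $v_1,\ldots,v_r$, its \emph{generic element} is $Z=\sum s_iv_i\in A_{F(s)}$, where $s=(s_1,\ldots,s_r)$ are indeterminates. The first lemma is essentially due to Amitsur \cite{Am}.

\begin{lem}\label{lem:lbd}
Let $A$ be an $F$-algebra.
\begin{enumerate}[\rm (1)]
\item $A$ has locally bounded degree if and only if all generic elements are algebraic. In that case $A_\Omega$ has locally bounded degree over $\Omega$ for every field $\Omega\supseteq F$.
\item If $F$ is uncountable and $A$ is algebraic, then $A$ has locally bounded degree.
\item If $D$ is a division algebra of locally bounded degree, then $D_{F(s)}$ is a division algebra and $M_n(D)$ has locally bounded degree for every $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates of $1,Z,\ldots,Z^d$ in a basis of $A$ are polynomials in $s$. These powers are linearly dependent exactly when all maximal minors of the coordinate matrix vanish, and the same holds at each specialization of $s$. As $F$ is infinite, (1) follows.

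If $Z$ is not algebraic, choose a nonzero maximal minor for each $d$. Over an uncountable field there is a point at which none of these countably many polynomials vanishes. It gives an element of $V$ that is not algebraic, which proves (2).

For (3), put $\Omega=F(s)$ and let $t$ be a further indeterminate. The algebras $D_\Omega$ and $D_{\Omega(t)}$ are algebraic domains, hence division algebras. If $a\in M_n(D_\Omega)$, then $t-a$ is not a zero divisor in $M_n(D_{\Omega(t)})$, so it is invertible. Clearing denominators gives $q(t)(t-a)=f(t)$ with $q\in M_n(D_\Omega)[t]$ and $0\ne f\in\Omega[t]$. Hence $f(a)=0$, and (1) applies.
\end{proof}

We call an $F$-algebra \emph{admissible} if it is isomorphic to some $M_n(D)$, where $D$ is a division ring with center $F$ and of locally bounded degree. By Lemma \ref{lem:lbd}, admissibility is preserved by finite extensions of scalars, by tensoring with finite-dimensional central simple algebras, and by passing to the centralizers in (F3).

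Let $D$ be an admissible division algebra. If $\Omega$ is a finitely generated extension of $F$, then $D_\Omega$ is simple artinian by Lemma \ref{lem:lbd}(3) and (F1). For an idempotent $E\in D_\Omega$ we put
\[
\rk E=\operatorname{length}(ED_\Omega)/\operatorname{length}(D_\Omega).
\]
All primitive idempotents of $D_\Omega$ are conjugate, so $\rk E$ does not change when $\Omega$ is enlarged. Hence the rank is defined over every extension of $F$, and it is invariant under conjugation.

\begin{lem}\label{lem:generic}
Let $V$ be a finite-dimensional subspace of an admissible division algebra $D$. Let $P(X;s)$ be the monic minimal polynomial of its generic element $Z$, and let $d$ be the degree of $P$ in $X$.
\begin{enumerate}[\rm (1)]
\item Some element of $V$ has degree exactly $d$ over $F$.
\item The coefficients of $P$ are polynomials in $s$.
\item Let $a\in V_{\bar F}$ and $\lambda\in\bar F$. Let $E_\lambda\in\bar F[a]$ be the spectral idempotent of $a$ at $\lambda$, which is zero if $a-\lambda$ is invertible. Then $\lambda$ is a root of $P(X;a)$ of multiplicity $d\cdot\rk E_\lambda$.
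\end{enumerate}
\end{lem}

\begin{proof}
The elements $1,Z,\ldots,Z^{d-1}$ remain independent at a suitable $F$-point, and $1,Z,\ldots,Z^d$ remain dependent. This gives (1).

Write $a=\sum c_iv_i$. Let $\varepsilon,t_1,\ldots,t_r$ be indeterminates and let $\Omega$ be an algebraic closure of $\bar F(t,\varepsilon)$. Embed $F(s)$ in $\Omega$ by $s_i=c_i+\varepsilon t_i$. Choose a valuation ring $\mathcal O$ of $\Omega$ that contains $\bar F(t)$ and whose maximal ideal $\mathfrak m$ contains $\varepsilon$. Then $Z\in D\otimes\mathcal O$ and $Z\equiv a$ modulo $\mathfrak m$.

Every nonzero element of $D_\Omega$ has a scalar multiple that lies in $D\otimes\mathcal O$ and is nonzero modulo $\mathfrak m$. So an element of $D\otimes\mathcal O$ congruent to $1$ is not a zero divisor. Since $D_\Omega$ is algebraic, such an element is invertible in $D_\Omega$.

If $\mu\in\Omega$ is a root of $P$, then $Z-\mu$ is not invertible. Hence $\mu\in\mathcal O$, as otherwise $1-\mu^{-1}Z\equiv1$. Thus every coefficient of $P$ lies in $\mathcal O$, whatever the point $c$. Suppose that a coefficient were a reduced fraction $g/h$ with $h$ nonconstant. A point with $h(c)=0\ne g(c)$ would then give a contradiction. This proves (2).

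Write $P=P_1P_2$ with monic factors, where $P_1$ collects the roots congruent to $\lambda$. The resultant of $P_1$ and $P_2$ is a unit, so $\alpha P_1+\beta P_2=1$ for some $\alpha,\beta\in\mathcal O[X]$. Then $E=\beta(Z)P_2(Z)$ is an idempotent of $D\otimes\mathcal O$ congruent to $E_\lambda$. The element
\[
w=EE_\lambda+(1-E)(1-E_\lambda)
\]
is congruent to $1$ and satisfies $Ew=wE_\lambda$. Therefore $\rk E_\lambda=\rk E$.

It remains to compute $\rk E$. The ring $K=F(s)[Z]$ is a subfield of the division ring $D_{F(s)}$, of degree $d$ over $F(s)$. Let $\Omega_0\subseteq\Omega$ be a splitting field of $P$ over $F(s)$, of degree $m$, and put $R=K\otimes_{F(s)}\Omega_0$. Then $E\in R$ and $ER\cong\Omega_0[X]/(P_1)$. So $ER$ has dimension $m\deg P_1/d$ over $K$, while $R$ has dimension $m$. Since $D_{\Omega_0}=R\otimes_KD_{F(s)}$, these are also the dimensions of $ED_{\Omega_0}$ and $D_{\Omega_0}$ over $D_{F(s)}$. Hence $\rk E=\deg P_1/d$, which is (3).
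\end{proof}

We write $d(V)=d$ and $N_V(a)=(-1)^dP(0;a)$. This is a polynomial function on $V$ with coefficients in $F$. By Lemma \ref{lem:generic}(3), it vanishes at $a\in V_{\bar F}$ exactly when $a$ is not invertible. If $1\in V$, then $N_V(b)=b^{d}$ for scalars $b$.

\begin{lem}\label{lem:norm}
Suppose that $1\in V$, and let $W$ be the span of all products of $n$ elements of $V$. Then
\[
N_W(a_1\cdots a_n)=N_W(a_1)\cdots N_W(a_n)\qquad\text{for all }a_1,\ldots,a_n\in V_{\bar F}.
\]
\end{lem}

\begin{proof}
In an algebraic algebra a product is invertible if and only if each factor is. So the polynomial $f=N_W(a_1\cdots a_n)$ has the same zeros as $\prod N_W(a_i)$. By the Nullstellensatz, each irreducible factor of $f$ involves only one of the $a_i$. As $f(1,\ldots,1)=1$, we can write $f=\prod f_i(a_i)$ with all $f_i(1)=1$. Setting all arguments but one equal to $1$ shows that each $f_i$ is the restriction of $N_W$.
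\end{proof}

From now on we fix a prime $\ell$ and write $v=v_\ell$. For an admissible algebra $A$ with division part $D$ we put $e(A)=e_\ell(D)$ and
\[
t(A)=\sup_L\ v(\cp A_L),
\]
where $L$ runs over the finite extensions of $F$.

\begin{prop}\label{prop:cap}
Let $A$ be admissible, let $L/F$ be a finite extension, and let $B$ be a finite-dimensional central simple $F$-algebra.
\begin{enumerate}[\rm (1)]
\item $t(A)=v(\cp A)+e(A)$.
\item $t(A_L)=t(A)$ and $t(A\otimes B)=t(A)+v(\deg B)$.
\item $e(A)-v[L:F]\le e(A_L)\le e(A)$.
\item If $A$ is a division algebra and $L\subseteq A$, then $e(C_A(L))=e(A)-v[L:F]$.
\item If $A=B\otimes C$ is a division algebra, then $e(A)=v(\deg B)+e(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) we may assume that $A=D$ is a division algebra. If $x\in D$, then $\cp D_{F(x)}=[F(x):F]$ by (F1), so $t(D)\ge e(D)$. Conversely, a primitive idempotent $E$ of $D_L$ has rank $1/\cp D_L$ and lies in $V_L$ for some finite-dimensional $V\subseteq D$. Lemma \ref{lem:generic}(3), with $a=E$ and $\lambda=1$, shows that $\cp D_L$ divides $d(V)$. By Lemma \ref{lem:generic}(1), $d(V)$ is the degree of an element of $D$. Hence $t(D)\le e(D)$.

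By (F1), the quotient $\cp A_L/\cp A$ is an integer dividing $[L:F]$. So $t(A)$ can be computed using only fields that contain $L$ and split $B$, which gives (2). The remaining statements follow from (1), (2) and (F3).
\end{proof}

\section{Proof of Theorem \ref{thm:factor}}

We say that an admissible algebra $A$ is \emph{$\ell$-free} if $e(A)=0$. By Proposition \ref{prop:cap}(3), this property is preserved by finite extensions of scalars, and it descends along extensions of degree prime to $\ell$.

An element $[B]\in\Br(F)$ of $\ell$-power order is called an \emph{$\ell$-class} of $A$ if $A\otimes B^{\op}$ is $\ell$-free. In that case $[B_L]$ is an $\ell$-class of $A_L$ for every finite extension $L/F$. Our first step is to prove uniqueness.

\begin{lem}\label{lem:unique}
An admissible algebra has at most one $\ell$-class.
\end{lem}

\begin{proof}
If $[B_1]$ and $[B_2]$ are $\ell$-classes of $A$, let $C$ be the division part of $A\otimes B_1^{\op}$ and let $B=B_1\otimes B_2^{\op}$. Then $C$ and $B\otimes C$ are both $\ell$-free. We must show that $B$ is split.

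Suppose not. Take a finite Galois splitting field of $B$ and the fixed field of a Sylow $\ell$-subgroup of its Galois group. The latter does not split $B$, and the two fields are joined by a tower of cyclic extensions of degree $\ell$. Extend scalars to the last field of this tower that does not split $B$, and pass to division parts. We may then assume that $B$ is a cyclic division algebra of degree $\ell$:
\[
B=\bigoplus_{i<\ell}Ky^i,\qquad yc=\sigma(c)y\ \ (c\in K),\qquad y^\ell=b\in F^\times.
\]
Here $\sigma$ generates $\operatorname{Gal}(K/F)$ and $b$ is not a norm from $K$.

The capacity of $C_K$ divides $\ell$ and is prime to $\ell$, so $C_K$ is a division algebra. By Proposition \ref{prop:cap} we have $t(B\otimes C)=1$, and so $v(\cp(B\otimes C))=1$. This capacity divides $\ell^2$, hence it equals $\ell$. The simple left module over $B\otimes C$ therefore has dimension $\ell$ over $C$, and so dimension one over $C_K$. Let $z$ be a basis vector and write $yz=uz$ with $u\in C_K$. Letting $\sigma$ act on $C_K$ through $K$, we get
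\[
\sigma^{\ell-1}(u)\cdots\sigma(u)\,u=b.
\]

Choose a finite-dimensional subspace $V\subseteq C$ with $1\in V$ and $u\in V_K$. Apply Lemma \ref{lem:norm} with $n=\ell$. Since $N_W$ has coefficients in $F$, we obtain
\[
b^{d(W)}=N_{K/F}\bigl(N_W(u)\bigr).
\]
The number $d(W)$ is the degree of an element of $C$, so it is prime to $\ell$. As $b^\ell$ is also a norm, $b$ is a norm. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $D$ be an admissible division algebra with $e(D)>0$. Then there is a finite extension $L/F$ of degree prime to $\ell$ such that the division part of $D_L$ contains a cyclic extension of $L$ of degree $\ell$.
\end{lem}

\begin{proof}
We first find a separable subfield $S\subseteq D$ whose degree over $F$ is divisible by $\ell$. Take $x\in D$ of degree divisible by $\ell$, and let $S_0$ be the separable closure of $F$ in $F(x)$. If $\ell$ divides $[S_0:F]$, we are done.

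Otherwise $\ell$ is the characteristic, and there is $a\in F(x)\setminus S_0$ with $a^\ell\in S_0$. We argue as in the Noether--Jacobson theorem. On $C_D(S_0)$, which has center $S_0$, the derivation $\delta=\operatorname{ad}a$ is nonzero and nilpotent. Choose $u$ with $w=\delta(u)\neq0$ and $\delta(w)=0$. Then $b=uw^{-1}a$ satisfies $aba^{-1}=b+1$. So $F(b)$ has an $F$-automorphism of order $\ell$, and we take for $S$ the separable closure of $F$ in $F(b)$.

Let $M/F$ be a Galois closure of $S$, with group $G$, and let $H=\operatorname{Gal}(M/S)$. Choose a Sylow $\ell$-subgroup $Q$ of $G$ such that $Q\cap H$ is a Sylow subgroup of $H$. Put $L=M^Q$ and $S'=M^{Q\cap H}\supseteq S$. Then $[S':L]=\ell^j$, where $j=v[S:F]\geq1$.

The capacity of $D_{S'}$ is divisible by $\cp D_S=[S:F]$, while that of $D_L$ is prime to $\ell$. So if $D'$ is the division part of $D_L$, then $\ell^j$ divides $\cp(D'\otimes_LS')$. By (F1), $S'$ embeds in $D'$. Finally, the proper subgroup $Q\cap H$ of the $\ell$-group $Q$ lies in a normal subgroup of index $\ell$. Hence $S'$ contains a cyclic extension of $L$ of degree $\ell$.
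\end{proof}

\begin{lem}\label{lem:descent}
Let $D$ be an admissible division algebra with $e=e(D)$ finite. Suppose that $D_L$ has an $\ell$-class of index $\ell^e$ for some finite extension $L/F$ of degree prime to $\ell$. Then $D=\Delta\otimes C$, where $\Delta$ has degree $\ell^e$ and $C$ is $\ell$-free.
\end{lem}

\begin{proof}
A purely inseparable extension of degree prime to $\ell$ induces an isomorphism on the $\ell$-primary part of the Brauer group. Since $\ell$-freeness descends along it, we may assume that $L/F$ is separable. Let $m=[L:F]$ and let $\gamma\in\Br(L)$ be the given class.

Write $L\otimes_FL=\prod L_i$, and let $p_i,q_i\colon L\to L_i$ be the embeddings given by the two factors. The images $p_{i*}\gamma$ and $q_{i*}\gamma$ are both $\ell$-classes of $D\otimes_FL_i$, so they are equal by Lemma \ref{lem:unique}. Regard $L_i$ as an extension of $L$ through $p_i$. The double coset formula gives
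\[
\operatorname{res}_{L/F}\operatorname{cor}_{L/F}\gamma=\sum_i\operatorname{cor}_{L_i/L}(q_{i*}\gamma)=\sum_i[L_i:L]\,\gamma=m\gamma .
\]
As $m$ is prime to $\ell$, it follows that $\gamma$ is the restriction of a class in $\Br(F)$ of $\ell$-power order. Let $\Delta$ be the division algebra in that class. An extension of degree prime to $\ell$ does not change its index, so $\deg\Delta=\ell^e$.

The algebra $A=D\otimes\Delta^{\op}$ is $\ell$-free, because $A_L$ is. By Proposition \ref{prop:cap} we have $v(\cp A)=t(A)=2e$. Since $\cp A$ divides $[\Delta:F]=\ell^{2e}$, the two numbers are equal, and (F1) shows that $\Delta$ embeds in $D$. By (F3) we have $D=\Delta\otimes C$ with $C=C_D(\Delta)\sim A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
In any decomposition as in the theorem, $[\Delta]$ is an $\ell$-class of $D$. So uniqueness follows from Lemma \ref{lem:unique} and (F2).

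We prove existence by induction on $e$, for all fields $F$ at once. The case $e=0$ is trivial, so let $e\geq1$. It suffices to verify the hypothesis of Lemma \ref{lem:descent}. For this purpose we may extend scalars to a field of degree prime to $\ell$ and pass to the division part, which does not change $e$. By Lemma \ref{lem:cyclic}, we may thus assume that $D$ contains a cyclic extension $K/F$ of degree $\ell$.

Let $E=C_D(K)$. Then $e(E)=e-1$, so by induction
\[
E=\Delta'\otimes_KC',
\]
with $\Delta'$ of degree $\ell^{e-1}$ and $C'$ an $\ell$-free algebra with center $K$.

By (F2) there is $y\in D^\times$ that induces a generator of $\operatorname{Gal}(K/F)$ by conjugation. It normalizes $E$, and
\[
E=y\Delta'y^{-1}\otimes_KyC'y^{-1}
\]
is a second decomposition of the same kind. By uniqueness, $y\Delta'y^{-1}$ is conjugate to $\Delta'$ within $E$. After multiplying $y$ by an element of $E^\times$, we may assume that $y$ normalizes $\Delta'$, and hence also $C'$.

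The element $y^\ell$ lies in $E$ and induces a $K$-linear automorphism of $\Delta'$, which is inner. Therefore
\[
y^\ell=\delta c\qquad\text{with }\delta\in\Delta'^{\times},\ c\in C'^{\times}.
\]
Since $y$ commutes with $\delta c$, we have
\[
\delta^{-1}\,y\delta y^{-1}=c\,yc^{-1}y^{-1}\in\Delta'\cap C'=K.
\]
Thus $y$ normalizes the field $K_1=K(c)\subseteq C'$. It acts on $K_1$ as an automorphism of order $\ell$, because $\delta c$ centralizes $K_1$. Let $L$ be the fixed field. Then $[L:F]=[K_1:K]$, which is prime to $\ell$ since $C'$ is $\ell$-free.

Put $B_0=\Delta'\otimes_KK_1\subseteq E$. The element $y$ normalizes $B_0$ and $y^\ell\in B_0$, so
\[
B=B_0\oplus B_0y\oplus\cdots\oplus B_0y^{\ell-1}
\]
is a finite-dimensional subalgebra of $D$. The sum is direct because $1,y,\ldots,y^{\ell-1}$ induce distinct automorphisms of $K$. For the same reason $C_B(K)=B_0$. So the center of $B$ consists of the elements of $K_1$ fixed by $y$; that is, it is $L$. Moreover
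\[
[B:L]=\ell\cdot\ell^{2(e-1)}\cdot\ell=\ell^{2e}.
\]

By (F3) we have $D_L\sim C_D(L)=B\otimes_LC_D(B)$. Proposition \ref{prop:cap}(4) gives $e(C_D(L))=e$, and then Proposition \ref{prop:cap}(5) gives $e(C_D(B))=0$. Hence $[B]$ is an $\ell$-class of $D_L$ of index $\ell^e$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with the examples of bounded fields. The argument for $C_r$-fields uses Kummer subspaces, as in Matzri's work on symbol length \cite{Ma}.

\begin{lem}\label{lem:bounded}
Local fields and global fields are bounded, and so is every field that has a finite extension which is a $C_r$-field. An algebraic extension of a bounded field is bounded.
\end{lem}

\begin{proof}
Over local and global fields the index of a central simple algebra equals its exponent, so $n=2$ will do.

Finite extensions of $C_r$-fields are $C_r$-fields \cite[II.4.5]{Se}. So let $L$ be a $C_r$-field, and suppose that a tensor product of $n>\ell^r$ cyclic $L$-algebras of degree $\ell$ is a division algebra. We find linearly independent elements $z_1,\ldots,z_n$ of it with $z_i^\ell\in L$ and
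\begin{equation}\label{eq:kummer}
\Bigl(\sum c_iz_i\Bigr)^\ell=\sum c_i^\ell z_i^\ell\qquad(c_i\in L).
\end{equation}
If $\ell$ is the characteristic, take for $z_i$ a noncentral element of the $i$th factor with central $\ell$th power. Otherwise adjoin a primitive $\ell$th root of unity $\zeta$. This has degree prime to $\ell$, so the product remains a division algebra. The $i$th factor then has generators $x_i,y_i$ with central $\ell$th powers and $y_ix_i=\zeta x_iy_i$. The elements $z_i=y_1\cdots y_{i-1}x_i$ satisfy $z_jz_i=\zeta z_iz_j$ for $i<j$, and \eqref{eq:kummer} follows from the $q$-binomial theorem.

Since $n>\ell^r$, the form on the right of \eqref{eq:kummer} has a nontrivial zero. This yields a nonzero nilpotent element, a contradiction.

For the last statement, let $F/k$ be algebraic and let $k'$ be as in the definition. A tensor product of cyclic algebras over a finite extension of $Fk'$ is defined over a finite extension of $k'$. If it is a division algebra over the former field, then it is one over the latter.
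\end{proof}

\begin{prop}\label{prop:long}
Let $D$ be an admissible division algebra over an infinite field $F$, with $e_\ell(D)=\infty$. Then for every $n$ there is a finite extension of $F$ over which some tensor product of $n$ cyclic algebras of degree $\ell$ is a division algebra.
\end{prop}

\begin{proof}
We construct a finite extension $L/F$ and an admissible division $L$-algebra $B\otimes_LC$, where $B$ is a product of $n$ cyclic algebras of degree $\ell$ and $e(C)=\infty$. For $n=0$ take $C=D$.

Suppose that this has been done for $n$, and apply Lemma \ref{lem:cyclic} to $C$. We get an extension $L'/L$ of degree prime to $\ell$ such that the division part $C'$ of $C_{L'}$ contains a cyclic extension $K/L'$ of degree $\ell$. The capacity of $B_{L'}\otimes_{L'}C'$ is a power of $\ell$ by (F1). It also divides the capacity of $(B\otimes_L C)_{L'}$, which is prime to $\ell$. So $B_{L'}\otimes_{L'}C'$ is a division algebra.

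Choose $y\in C'$ that induces a generator of $\operatorname{Gal}(K/L')$, and let $L''=L'(y^\ell)$. This is a finite extension of $L'$ which commutes with $K$ and with $y$. Conjugation by $y$ is an automorphism of order $\ell$ of the field $KL''$ over $L''$. Hence $KL''$ and $y$ generate a cyclic $L''$-algebra $B'\subseteq C'$ of degree $\ell$. By (F3), the centralizer of $L''$ in $B_{L'}\otimes_{L'}C'$ is
\[
B_{L''}\otimes_{L''}B'\otimes_{L''}C'',\qquad C''=C_{C'}(B').
\]
It is a division algebra, and $e(C'')=\infty$ by Proposition \ref{prop:cap}. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lbd}, in either case $D\otimes_kF$ has locally bounded degree over $F$, and hence so does its quotient $D$. Thus $D$ is admissible. The field $F$ is bounded by Lemma \ref{lem:bounded}; let $F'/F$ be a finite extension as in the definition. Proposition \ref{prop:long}, applied to the division part of $D_{F'}$, shows that $e_\ell(D_{F'})$ is finite. By Proposition \ref{prop:cap}(3), so is $e_\ell(D)$.

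Apply Theorem \ref{thm:factor} to $D$ with $\ell=2$, then to the centralizer of $\Delta_2$ with $\ell=3$, and so on. By Proposition \ref{prop:cap}(5), removing $\Delta_\ell$ does not affect the invariants at other primes. We obtain commuting subalgebras $\Delta_\ell$ of degree $\ell^{e_\ell(D)}$. For each finite set $\Sigma$ of primes we have
\[
D=\Delta_\Sigma\otimes C_\Sigma,\qquad\Delta_\Sigma=\bigotimes_{\ell\in\Sigma}\Delta_\ell,
\]
where $C_\Sigma$ is $\ell$-free for all $\ell\in\Sigma$. An element that centralizes $T$ lies in every $C_\Sigma$, so its degree has no prime divisor. This proves (1).

For (2), let $B\subseteq D$ be an $F$-subalgebra of finite dimension $m$, with center $L$. Let $\Sigma$ be the set of prime divisors of $m$ and put $C=C_\Sigma$. Write $\Delta_\Sigma\otimes_FB^{\op}=M_c(B')$, with $B'$ a central division $L$-algebra, and let $A=B'\otimes_LC_L$. By (F1),
\[
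m=\cp(D\otimes_FB^{\op})=c\cdot\cp A .
\]

Fix $\ell\in\Sigma$. We have $t(C_L)=t(C)=0$, and so $t(A)=v(\deg B')$. Write $B'=B_1\otimes_LB_2$, where $\deg B_1$ is a power of $\ell$ and $\deg B_2$ is prime to $\ell$. Then $t(B_2\otimes_LC_L)=0$, so $[B_1]$ is the $\ell$-class of $A$. By Theorem \ref{thm:factor} and Lemma \ref{lem:unique}, this class has index $\ell^{e(A)}$. Hence $e(A)=v(\deg B')=t(A)$, which means that $\ell$ does not divide $\cp A$.

As $\cp A$ divides $m$, we conclude that $\cp A=1$ and $c=m$. By (F1) the algebra $B$ embeds in $\Delta_\Sigma$, and by (F2) it is conjugate into $\Delta_\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kurosh}]
A field of dimension at most one is bounded, with $n=1$. If $k$ is such a field, then $\Br(F)=0$. So every $\Delta_\ell$ equals $F$, and $D=F$ by Theorem \ref{thm:main}(1).

In case (1), let $k'$ be a finite extension of dimension at most one and put $F'=Fk'$. The division part of $D_{F'}$ is commutative by what we have just shown. Hence $D$ is finite-dimensional over $F$, of degree at most $[k':k]$.

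In case (2) the algebra $T$ is finite-dimensional, so $D=T\otimes C_D(T)=T$.

In case (3) we have $D\cong D^{\op}$ as $F$-algebras. Both $[\Delta_\ell]$ and $[\Delta_\ell^{\op}]$ are then $\ell$-classes of $D$, so $2[\Delta_\ell]=0$ by Lemma \ref{lem:unique}. Thus $\Delta_\ell=F$ for every odd $\ell$, and case (2) applies.

Finally, an algebra that is finite-dimensional over an algebraic extension of $k$ is locally finite over $k$.
\end{proof}

\section{Problems}

We end with three questions suggested by these results.
\begin{enumerate}
\item Let $k$ be $\mathbb C(s,t)$ or $\mathbb Q_p$. Can infinitely many primes divide the degrees, over the center, of the elements of a finitely generated algebraic division $k$-algebra? By Corollary \ref{cor:kurosh}(2), such an algebra exists if and only if Kurosh's problem for division rings has a negative answer over $k$.
\item Is there a noncommutative algebraic division algebra over the countable field $\overline{\mathbb Q}(t)$? By Theorem \ref{thm:main}, it could not have locally bounded degree.
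\item Is there a version of Theorem \ref{thm:factor} for division rings that are left algebraic over a subfield which is transcendental over the center, extending the theorem of \cite{BDS}?
\end{enumerate}

\end{document}
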